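\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\mas}{\operatorname{Mas}}
\newcommand{\mor}{\operatorname{Mor}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\C}{\mathbb{C}}

\title{The Maslov and Morse Indices on the Half-Line:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the two theorems of Howard and Sukhtayev that
express the Morse index of a Sturm-Liouville system on $[0,\infty)$ through
Maslov indices. The Maslov index is defined by counting eigenvalues of a
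unitary matrix in short arcs. We show, by writing down one diagonal Gram
matrix, that each such count is the difference of the indices of two quadratic
forms. The defining sum then telescopes, which proves the first theorem. The
second follows by a homotopy in a square. No crossing is differentiated or
assigned a direction, and degenerate endpoints need no separate treatment.
\end{abstract}

\section{Introduction}\label{introduction}

We study the system
\begin{equation}\label{sturm}
-(P(x)\phi')'+V(x)\phi=\lambda Q(x)\phi,\qquad x\in(0,\infty),
\end{equation}
for $\phi(x)\in\C^n$, subject to the condition
\begin{equation}\label{bc}
\alpha_1\phi(0)+\alpha_2P(0)\phi'(0)=0.
\end{equation}
The hypotheses are those of Howard and Sukhtayev \cite{HS}.

\medskip\noindent
{\bf (A1)} The coefficients are Hermitian $n\times n$ matrices, with
$P\in AC_{\loc}[0,\infty)$ and $V,Q\in L^1_{\loc}[0,\infty)$. Almost
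everywhere, $P\ge\theta_PI$, $Q\ge\theta_QI$ and $-C_VI\le V\le C_VI$, where
$\theta_P,\theta_Q>0$ and $C_V\ge0$ are constants.

\medskip\noindent
{\bf (A2)} For some Hermitian matrices $P_+>0$, $Q_+>0$, $V_+$ and some
$C,\eta>0$, each of $|P-P_+|$, $|V-V_+|$, $|Q-Q_+|$, $|P'|$ is at most
$Ce^{-\eta x}$ for a.e. $x\ge0$.

\medskip\noindent
{\bf (A3)} The $n\times2n$ matrix $\alpha=(\alpha_1\ \alpha_2)$ has rank $n$
and satisfies $\alpha J\alpha^*=0$, where
$J=\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$.

\medskip
Let $\mathcal L\phi=Q^{-1}\{-(P\phi')'+V\phi\}$ act in
$L^2((0,\infty),\C^n)$, with inner product
$\langle\phi,\psi\rangle_Q=\int_0^\infty(Q\phi,\psi)\,dx$. Its domain consists
of those $\phi\in L^2$ that satisfy \eqref{bc} and have
$\phi,\phi'\in AC_{\loc}[0,\infty)$ and $\mathcal L\phi\in L^2$. We write
$\mor(\mathcal L;\lambda_0)$ for the total multiplicity of its eigenvalues
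in $(-\infty,\lambda_0)$, and we work below the threshold
\[
\kappa:=\min_{r\ne0}\frac{(V_+r,r)}{(Q_+r,r)}.
\]

\begin{definition}
An $n$-dimensional subspace of $\C^{2n}$ is \emph{Lagrangian} if the form
$(Ju,v)$ vanishes on it. Subspaces converge when their orthogonal projections
do.
\end{definition}

By {\bf (A3)}, the space $\ell_\alpha:=\ker\alpha=\ran J\alpha^*$ is
Lagrangian. In the variable $y=\binom{\phi}{P\phi'}$, equation \eqref{sturm}
reads
\begin{equation}\label{ode}
y'=\mathbb A(x;\lambda)y,\qquad
\mathbb A(x;\lambda)=\begin{pmatrix}0&P(x)^{-1}\\V(x)-\lambda Q(x)&0\end{pmatrix}.
\end{equation}
For $\lambda<\kappa$, let $\ell_1(x;\lambda)$ be the space of values at $x$ of
the solutions with $y(0)\in\ell_\alpha$, so that
$\ell_1(0;\lambda)=\ell_\alpha$. Let $\ell_2(x;\lambda)$ be the space of values
at $x$ of the solutions in $L^2((0,\infty),\C^{2n})$. In Section
\ref{ode-section} we show that both spaces are Lagrangian and have limits
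$\ell_1^+(\lambda)$, $\ell_2^+(\lambda)$ as $x\to\infty$. We set
$\ell_i(\infty;\lambda):=\ell_i^+(\lambda)$. As in \cite{HS}, a Maslov index
over $[0,\infty)$ means the index of the path extended in this way to
$[0,\infty]$, and $\lambda_\infty$ is called \emph{boundary inconjugate} if
$\ell_\alpha\cap\ell_2^+(-\lambda_\infty)=\{0\}$.

The following are Theorems 1.1 and 1.2 of \cite{HS}, together with the
observation that boundary inconjugacy is automatic.

\begin{theorem}\label{target0}
Assume {\bf (A1)}--{\bf (A3)} and let $\lambda_0<\kappa$. There is a number
$\Lambda_\infty$ such that every $\lambda_\infty>\Lambda_\infty$ is boundary
inconjugate and satisfies
\[
\mor(\mathcal L;\lambda_0)
=\mas(\ell_\alpha,\ell_2(\cdot;\lambda_0);[0,\infty))
-\mas(\ell_\alpha,\ell_2^+(\cdot);[-\lambda_\infty,\lambda_0]).
\]
\end{theorem}

\begin{theorem}\label{target+}
With the same assumptions and the same $\Lambda_\infty$, every
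$\lambda_\infty>\Lambda_\infty$ satisfies
\[
\mor(\mathcal L;\lambda_0)
=-\mas(\ell_1(\cdot;\lambda_0),\ell_2^+(\lambda_0);[0,\infty))
-\mas(\ell_\alpha,\ell_2^+(\cdot);[-\lambda_\infty,\lambda_0]).
\]
\end{theorem}

The proofs in \cite{HS} run around two rectangles in the $(\lambda,x)$-plane.
They use decaying solutions that are differentiable in $\lambda$, a Green's
function, monotonicity of crossings, and, for Theorem \ref{target+}, a
truncation at large $x$ followed by a comparison of two spectral flows. Hu,
Portaluri, Wu and Xing \cite{HPWX} obtained a version of Theorem \ref{target0}
for a wider class of real systems, with the last term evaluated as a triple
index. Their argument passes to a first order operator and applies the
spectral flow formula of \cite{HP}. The recent half-line formulas of Ou and
Zhang \cite{OZ} build on \cite{HPWX}.

We use none of these tools. Let $N(s,\lambda)$ be the index of the quadratic
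form of \eqref{sturm} on $(s,\infty)$, with the boundary condition imposed at
$s$, where $s=\infty$ stands for the constant coefficient problem. We check
directly from the definition of the Maslov index that
\[
\mas(\ell_\alpha,\ell_2)=N(\text{initial point})-N(\text{final point}).
\]
Theorem \ref{target0} is then the identity
$N(0,\lambda_0)=[N(0,\lambda_0)-N(\infty,\lambda_0)]-[0-N(\infty,\lambda_0)]$.

The principle that a Maslov index is a difference of indices of quadratic
forms is well known; see Duistermaat \cite{D} and Viterbo \cite{V}. Our main
step, Lemma \ref{arc-lemma}, compares two boundary conditions, and general
comparisons of this kind, in terms of the triple index, appear in
\cite{D,BCLS,HPWX}. What shortens the proof here is the choice of the second
condition. We take it to be a small rotation of the first. The comparison is
then diagonal, and its outcome is exactly one of the counts that define the
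Maslov index. Apart from textbook spectral theory, we quote only the basic
properties of that index recalled in Section \ref{maslov-section}.

\section{ODE Preliminaries}\label{ode-section}

Fix $\lambda<\kappa$. The matrix
\[
M=M(\lambda):=P_+^{1/2}\big(P_+^{-1/2}(V_+-\lambda Q_+)P_+^{-1/2}\big)^{1/2}P_+^{1/2}
\]
is positive definite, depends continuously on $\lambda$, and satisfies
$MP_+^{-1}M=V_+-\lambda Q_+$. Hence the limit $\mathbb A_+$ of
$\mathbb A(x;\lambda)$ preserves the graphs of $\pm M$ and acts on them as
$\pm P_+^{-1}M$. Since $P_+^{-1}M$ is similar to a positive definite matrix,
$\mathbb A_+$ is diagonalizable with real nonzero eigenvalues, and each
eigenvector has a nonzero first block. The eigenvectors with negative
eigenvalues span the Lagrangian space
\[
\ell_2^+(\lambda):=\Big\{\binom{a}{-M(\lambda)a}:a\in\C^n\Big\},
\]
which is continuous in $\lambda$. We will see in a moment that it is the limit
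of $\ell_2(x;\lambda)$. The next lemma is classical asymptotic integration
(cf. \cite{Coppel}), which is quick for a single value of $\lambda$.

\begin{lemma}\label{ode-lemma}
A solution of \eqref{ode} lies in $L^2$ if its first block does. If
$\mathcal S$ is any linear space of solutions, then $\{y(x):y\in\mathcal S\}$
converges as $x\to\infty$ to a space $\mathcal S^+$ of the same dimension, and
\[
\dim(\mathcal S^+\cap\ell_2^+(\lambda))=\dim(\mathcal S\cap L^2).
\]
\end{lemma}

\begin{proof}
The \emph{rate} $\mu:=\inf\{\nu:y=O(e^{\nu x})\}$ of a nonzero solution $y$ is
finite, because $\mathbb A$ is bounded. Take $\nu\in(\mu-\eta,\mu)$ outside
the spectrum of $\mathbb A_+$. Then $y'=\mathbb A_+y+O(e^{\nu x})$. Integrating
each coordinate in an eigenbasis shows that $y$ is a solution of
$z'=\mathbb A_+z$ plus an error $O(e^{\nu x})$. Since $y$ has rate $\mu>\nu$,
it follows that
\[
y(x)=e^{\mu x}(r+o(1)),\qquad \mathbb A_+r=\mu r,\quad r\ne0.
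\]
Thus $y$ lies in $L^2$ exactly when $\mu<0$, and so does its first block.

Choose a basis $y_j=e^{\mu_jx}(r_j+o(1))$ of $\mathcal S$ for which
$\sum\mu_j$ is least. The $r_j$ are independent. Otherwise there would be a
relation among those with one common eigenvalue, and the corresponding
combination of the $y_j$, having a smaller rate, could replace one of them.
Therefore the span of the $y_j(x)$ converges to
$\mathcal S^+:=\operatorname{span}\{r_j\}$, and the rate of any combination of
the $y_j$ is the largest $\mu_j$ occurring in it. Both dimensions in the
statement equal $\#\{j:\mu_j<0\}$.
\end{proof}

We apply the lemma to three spaces. Taking all solutions shows that
$\dim\ell_2(x;\lambda)=n$. Taking the $L^2$ solutions then shows that
$\ell_2(x;\lambda)\to\ell_2^+(\lambda)$. Taking the solutions with
$y(0)\in\ell_\alpha$ shows that $\ell_1^+(\lambda)$ exists and that
\begin{equation}\label{constant}
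\dim\big(\ell_1(x;\lambda)\cap\ell_2(x;\lambda)\big)
\ \text{ is the same for all } x\in[0,\infty].
\end{equation}
Finally, $(Jy,\tilde y)$ is constant for any two solutions, since $J\mathbb A$
is Hermitian. The constant is zero if both solutions start in $\ell_\alpha$,
or if both decay. So $\ell_1(\cdot;\lambda)$ and $\ell_2(\cdot;\lambda)$ are
continuous Lagrangian paths on $[0,\infty]$.

\section{The Maslov Index}\label{maslov-section}

On a Lagrangian space $\ell$ we have $|a\pm ib|^2=|a|^2+|b|^2$ for all
$\binom ab\in\ell$. Hence there is a unique unitary matrix $U_\ell$, depending
continuously on $\ell$, with
\begin{equation}\label{unitary}
\ell=\Big\{\binom ab:a+ib=U_\ell(a-ib)\Big\}.
\end{equation}
If the columns of $\binom XY$ are a basis of $\ell$, then
$U_\ell=(X+iY)(X-iY)^{-1}$. The matrix attached in \cite{HS} to a pair
$(\ell,\ell')$ is $\tilde W=-U_\ell U_{\ell'}^{-1}$, and \eqref{unitary} gives
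$\dim\ker(\tilde W+I)=\dim(\ell\cap\ell')$.

The Maslov index of a continuous path of pairs on a compact interval is the
counterclockwise spectral flow of $\tilde W(t)$ through $-1$, defined as
follows \cite{P,HLS}. Let $k(\tilde W,\epsilon)$ be the number of eigenvalues
of $\tilde W$, with multiplicity, of the form $-e^{2i\theta}$ with
$0\le\theta<\epsilon$. Choose a partition $t_0<\dots<t_m$ of the interval and
numbers $\epsilon_j\in(0,\pi/2)$ such that neither of $-e^{\pm2i\epsilon_j}$
is an eigenvalue of $\tilde W(t)$ for $t\in[t_{j-1},t_j]$. By compactness this
can be done with all $\epsilon_j$ below any given positive bound. Then
\begin{equation}\label{maslov}
\mas:=\sum_{j=1}^m\big(k(\tilde W(t_j),\epsilon_j)-k(\tilde W(t_{j-1}),\epsilon_j)\big).
\end{equation}
The sum does not depend on the choices, and it has the endpoint conventions
of \cite{HS}. We use three of its properties, and only in Section
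\ref{proof+}.

\medskip\noindent
{\bf (P1)} It is additive under concatenation of paths.

\smallskip\noindent
{\bf (P2)} It is invariant under homotopies with fixed endpoints.

\smallskip\noindent
{\bf (P3)} It vanishes if $\dim(\ell(t)\cap\ell'(t))$ is constant.

\medskip
For the first two, see \cite{P,HLS}. In the third case, $-1$ is an eigenvalue
of constant multiplicity, so the other eigenvalues stay away from it and every
term of \eqref{maslov} vanishes when the $\epsilon_j$ are small.

\section{Proof of Theorem \ref{target0}}\label{proof0}

For a Hermitian form $h$ we write $h[u]=h(u,u)$. Its index $\ind h$ is the
largest dimension of a subspace on which it is negative definite. We call $h$
nondegenerate if $h(u,\cdot)=0$ implies $u=0$.

\subsection{The Quadratic Forms}

We first put the boundary condition in its usual angular form (cf. \cite{W}).
Write $U_{\ell_\alpha}=e^{2i\Theta}$, with $\Theta$ Hermitian and
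$\sigma(\Theta)\subset(-\pi/2,\pi/2]$. By \eqref{unitary}, $\ell_\alpha$ is
given by $(\sin\Theta)a=(\cos\Theta)b$. Let $F:=\ran\cos\Theta$, and regard
$\tan\Theta$ as an operator on $F$. Then
\begin{equation}\label{robin}
\binom ab\in\ell_\alpha\iff a\in F\ \text{ and }\ b-(\tan\Theta)a\perp F.
\end{equation}

Let $H:=H^1((0,\infty),\C^n)$. With $\|\cdot\|$ denoting the $L^2$ norm,
\begin{equation}\label{sobolev}
\sup_x|u(x)|^2\le2\|u\|\,\|u'\|\le\|u\|_H^2.
\end{equation}
For $p=(s,\lambda)\in[0,\infty]\times(-\infty,\kappa)$, define on $H$
\[
q_p(u,v):=\int_0^\infty\big(P(s+x)u',v'\big)+\big((V-\lambda Q)(s+x)u,v\big)\,dx,
\]
where for $s=\infty$ the coefficients are $P_+,V_+,Q_+$. Let $\mathcal N_p$ be
the space of $u\in H$ that solve \eqref{sturm} with these shifted
coefficients. The map $u\mapsto\binom{u(0)}{P(s)u'(0)}$ is an isomorphism from
$\mathcal N_p$ onto $\ell_2(p):=\ell_2(s;\lambda)$. A function $u\in H$ lies in
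$\mathcal N_p$ exactly when $q_p(u,\cdot)$ vanishes on test functions, and in
that case integration by parts gives
\begin{equation}\label{green}
q_p(u,v)=-(P(s)u'(0),v(0)),\qquad v\in H.
\end{equation}
The form of the boundary value problem, and its index, are
\[
q_p^\alpha[u]:=q_p[u]+((\tan\Theta)u(0),u(0))\ \text{ on }\{u\in H:u(0)\in F\},
\qquad N(p):=\ind q_p^\alpha.
\]
By \eqref{robin} and \eqref{green}, the null vectors of $q_p^\alpha$ are the
elements of $\mathcal N_p$ whose data at $0$ lie in $\ell_\alpha$.

\begin{lemma}\label{form-lemma}
\emph{(i)} For a fixed Hermitian matrix $B$, the form
$q_p[u]+(Bu(0),u(0))$ on $H$ has finite index. This index is constant along
any path of parameters $p$ on which the form is nondegenerate.

\emph{(ii)} There is a number $\Lambda_0\ge0$ such that $q^\alpha_{(s,\lambda)}$
is positive definite for all $s\in[0,\infty]$ and $\lambda<-\Lambda_0$.

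\emph{(iii)} $N(0,\lambda_0)=\mor(\mathcal L;\lambda_0)$ for every
$\lambda_0<\kappa$.
\end{lemma}

\begin{proof}
(i) Let $R_p$ be the bounded self-adjoint operator on $H$ that represents the
form. Write $V-\lambda Q=(V_+-\lambda Q_+)+Z$, where $Z\in L^1$. The terms with
$P$ and $V_+-\lambda Q_+$ contribute a positive invertible operator. The
boundary term has finite rank. The term with $Z$ is compact, by
\eqref{sobolev} and dominated convergence, since a weakly null sequence in $H$
is uniformly bounded and tends to zero pointwise. So the index is finite, and
$R_p$ is invertible whenever the form is nondegenerate.

Moreover $R_p$ is norm continuous in $p$, including at $s=\infty$. Indeed, $P$
is continuous with a limit at infinity, and $Z(s+\cdot)$ is continuous in
$L^1(0,\infty)$ with limit $0$. Along a path of invertible $R_p$, the negative
spectral projection is therefore continuous and has constant rank.

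(ii) Let $c$ be the norm of $\tan\Theta$. For $\lambda\le0$, \eqref{sobolev}
gives
\begin{equation}\label{coercive}
q^\alpha_{(s,\lambda)}[u]\ge\tfrac12\theta_P\|u'\|^2
+\big(|\lambda|\theta_Q-C_V-2c^2/\theta_P\big)\|u\|^2.
\end{equation}
Take $\Lambda_0=(C_V+2c^2/\theta_P)/\theta_Q$.

(iii) By \eqref{coercive}, $q^\alpha_{(0,\lambda_0)}$ is a closed, densely
defined, semibounded form in $(L^2,\langle\cdot,\cdot\rangle_Q)$. By the
spectral theorem, its index is the dimension of the negative spectral subspace
of the associated self-adjoint operator. This dimension is finite by (i), so
the subspace is spanned by eigenvectors. The eigenvectors with eigenvalue
$\lambda-\lambda_0<0$ are the null vectors of $q^\alpha_{(0,\lambda)}$, that
is, the solutions of \eqref{sturm}, \eqref{bc} in $H$. By Lemma
\ref{ode-lemma}, these are exactly the eigenfunctions of $\mathcal L$ with
eigenvalue $\lambda$.
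\end{proof}

\subsection{Counting Eigenvalues in an Arc}

We need a standard fact about constrained forms (cf. \cite{M}).

\begin{lemma}\label{constraint-lemma}
Let $h$ be a Hermitian form of finite index on a vector space $E$. Suppose
$\xi_1,\dots,\xi_n\in E$ are pairwise $h$-orthogonal and the functionals
$h(\xi_j,\cdot)$ are linearly independent. Then restricting $h$ to the common
kernel of these functionals lowers its index by $\#\{j:h[\xi_j]\le0\}$.
\end{lemma}

\begin{proof}
The hypotheses pass to $\xi_2,\dots,\xi_n$ in the $h$-orthogonal complement
$\xi_1^\perp$, so it suffices to treat one vector $\xi$. If $h[\xi]\ne0$, use
the orthogonal splitting $E=\C\xi\oplus\xi^\perp$. If $h[\xi]=0$, choose
$\zeta$ with $h(\xi,\zeta)=1$. The plane $\Pi$ spanned by $\xi,\zeta$ has Gram
determinant $-1$, so it is nondegenerate of index $1$. Now compare the
orthogonal splittings $E=\Pi\oplus\Pi^\perp$ and
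$\xi^\perp=\C\xi\oplus\Pi^\perp$.
\end{proof}

Let $0<\epsilon<\epsilon_0:=\pi/2+\min\sigma(\Theta)$, so that
$K:=\cos(\Theta-\epsilon)$ is positive definite. Replacing $\Theta$ by
$\Theta-\epsilon$ gives a pure Robin condition, whose form is defined on all
of $H$:
\[
r_p^\epsilon[u]:=q_p[u]+(\tan(\Theta-\epsilon)u(0),u(0)).
\]
Let $\tilde W_p=-e^{2i\Theta}U_{\ell_2(p)}^{-1}$ be the matrix of the pair
$(\ell_\alpha,\ell_2(p))$.

\begin{lemma}\label{arc-lemma}
If $-e^{2i\epsilon}$ is not an eigenvalue of $\tilde W_p$, then $r_p^\epsilon$
is nondegenerate and
\[
k(\tilde W_p,\epsilon)=\ind r_p^\epsilon-N(p).
\]
\end{lemma}

\begin{proof}
Take an orthonormal eigenbasis $e_1,\dots,e_n$ of
$e^{-i\Theta}\tilde W_pe^{i\Theta}$, with eigenvalues $-e^{2i\theta_j}$,
$0\le\theta_j<\pi$. By hypothesis $d_j:=\sin(\theta_j-\epsilon)\ne0$. The
eigenvalue equation says that $U_{\ell_2(p)}$ maps $e^{-i(\Theta-\theta_j)}e_j$
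to $e^{i(\Theta-\theta_j)}e_j$. So, by \eqref{unitary}, $\mathcal N_p$ has a
basis $u_1,\dots,u_n$ with
\[
u_j(0)=\cos(\Theta-\theta_j)e_j,\qquad P(s)u_j'(0)=\sin(\Theta-\theta_j)e_j.
\]
From \eqref{green} and the subtraction formula for the sine,
\begin{equation}\label{r-on-solutions}
r_p^\epsilon(u_j,v)=d_j\,(K^{-1}e_j,v(0)),\qquad v\in H.
\end{equation}
A null vector of $r_p^\epsilon$ lies in $\mathcal N_p$, so it is zero by
\eqref{r-on-solutions}.

On $F$, the operator
$T:=\tan\Theta-\tan(\Theta-\epsilon)=(\sin\epsilon)(K\cos\Theta)^{-1}$ is
positive definite. Define a form on $H\oplus F$ by
\[
h[(v,w)]:=r_p^\epsilon[v]+(Tw,w).
\]
Then $\ind h=\ind r_p^\epsilon$, and the restriction of $h$ to the subspace
$\{w=v(0)\}$ is $q_p^\alpha$. Set
\[
\xi_j:=(u_j,w_j),\qquad w_j:=-\frac{d_j}{\sin\epsilon}(\cos\Theta)e_j\in F.
\]
By \eqref{r-on-solutions},
\[
h(\xi_j,(v,w))=d_j\,(K^{-1}e_j,v(0)-w).
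\]
These $n$ functionals are independent, and their common kernel is
$\{w=v(0)\}$. The identity
\[
\sin\epsilon\,\cos(\Theta-\theta)+\sin(\theta-\epsilon)\cos\Theta
=\sin\theta\,\cos(\Theta-\epsilon)
\]
gives $u_l(0)-w_l=(\sin\theta_l/\sin\epsilon)Ke_l$. Therefore
\[
h(\xi_j,\xi_l)=\delta_{jl}\,\frac{\sin\theta_j\,\sin(\theta_j-\epsilon)}{\sin\epsilon}.
\]
The $j$th diagonal entry is nonpositive exactly when $0\le\theta_j<\epsilon$.
Lemma \ref{constraint-lemma} now gives
$N(p)=\ind r_p^\epsilon-k(\tilde W_p,\epsilon)$.
\end{proof}

\subsection{Summing the Counts}

Let $p(t)$, $a\le t\le b$, be a path of parameters along which $\ell_2$ is
continuous, and compute \eqref{maslov} with all $\epsilon_j<\epsilon_0$. By
Lemma \ref{arc-lemma}, $r_{p(t)}^{\epsilon_j}$ is nondegenerate for
$t\in[t_{j-1},t_j]$, so its index is constant there by Lemma
\ref{form-lemma}(i). By Lemma \ref{arc-lemma} again, the $j$th term of
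\eqref{maslov} equals $N(p(t_{j-1}))-N(p(t_j))$. Summing, we obtain
\begin{equation}\label{telescope}
\mas(\ell_\alpha,\ell_2(p(\cdot));[a,b])=N(p(a))-N(p(b)).
\end{equation}

Set $\Lambda_\infty:=\max\{\Lambda_0,-\lambda_0\}$ and let
$\lambda_\infty>\Lambda_\infty$. The form $q^\alpha_{(\infty,-\lambda_\infty)}$
is positive definite by Lemma \ref{form-lemma}(ii). It has no nonzero null
vectors, so $\lambda_\infty$ is boundary inconjugate, and
$N(\infty,-\lambda_\infty)=0$. Applying \eqref{telescope} to the paths
$s\mapsto(s,\lambda_0)$ and $\lambda\mapsto(\infty,\lambda)$ gives
\begin{align*}
\mas(\ell_\alpha,\ell_2(\cdot;\lambda_0);[0,\infty))&=N(0,\lambda_0)-N(\infty,\lambda_0),\\
\mas(\ell_\alpha,\ell_2^+(\cdot);[-\lambda_\infty,\lambda_0])&=-N(\infty,\lambda_0).
\end{align*}
The difference is $N(0,\lambda_0)$, which equals $\mor(\mathcal L;\lambda_0)$
by Lemma \ref{form-lemma}(iii). \hfill$\square$

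\begin{remark}
The boundary term, written as a triple index in \cite{HPWX}, can be read off
by completing a square. With $M=M(\lambda_0)$,
\[
q_{(\infty,\lambda_0)}[u]=\|P_+^{1/2}u'+P_+^{-1/2}Mu\|^2+(Mu(0),u(0)),
\]
and the first term vanishes on $\mathcal N_{(\infty,\lambda_0)}$. Hence
$N(\infty,\lambda_0)$ is the index of $((M+\tan\Theta)a,a)$ on $F$.
Parametrizing $\ell_\alpha$ by $J\alpha^*$, we see that this is the number of
negative eigenvalues of $\alpha_2M\alpha_2^*-\alpha_2\alpha_1^*$. It is zero
whenever $\alpha_2\alpha_1^*=0$, as for the Kirchhoff conditions on a star
graph considered in \cite{HS}.
\end{remark}

\section{Proof of Theorem \ref{target+}}\label{proof+}

We use a homotopy in a square, as is done for transversal paths in
\cite[Lemma 2.6]{OZ}. By Section \ref{ode-section}, the pair
$(\ell_1(x;\lambda_0),\ell_2(x';\lambda_0))$ is continuous in
$(x,x')\in[0,\infty]^2$. Its Maslov index along the diagonal is zero by
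\eqref{constant} and {\bf (P3)}, whether or not $\lambda_0$ is an eigenvalue.
The diagonal is homotopic, with fixed endpoints, to the broken line
$(0,0)\to(0,\infty)\to(\infty,\infty)$. So {\bf (P1)} and {\bf (P2)} give
\[
\mas(\ell_\alpha,\ell_2(\cdot;\lambda_0);[0,\infty))
+\mas(\ell_1(\cdot;\lambda_0),\ell_2^+(\lambda_0);[0,\infty))=0.
\]
Substituting this into Theorem \ref{target0} proves Theorem \ref{target+}.
\hfill$\square$

\end{document}
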